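# Almost Sure Convergence of the Linear Conditional Expectation Formula in Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In infinite dimensions the *linear conditional expectation* is computed as a limit of spectrally truncated or Tikhonov-regularised formulae. Both converge in mean square, and the first has been claimed to converge almost surely. This article shows that neither need do so. We characterise the covariance structures that guarantee almost sure convergence, and give a modified formula that converges with no further hypothesis. For *conditional mean embeddings* we prove that the regularised formula diverges almost everywhere for a generic distribution if the kernel is Gaussian, whereas it converges almost everywhere for every input density if the kernel is of Matérn type. An iterated-logarithm source condition restores convergence for all kernels, and it is optimal even for the Gaussian kernel in the plane.

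**Keywords.** almost sure convergence • conditional mean embedding • linear conditional expectation • orthogonal series • reproducing kernel Hilbert space

**2020 Mathematics Subject Classification.** 46E22 • 42C15 • 60F15 • 62J07

## 1. Introduction

Predicting a random variable $U$ from an observation $V$ by an affine rule is the basic operation of Bayes linear statistics, kriging and Kálmán filtering. For square-integrable $U$ and $V$ with values in Hilbert spaces $\mathcal G$ and $\mathcal H$, the best such prediction is the *linear conditional expectation* (LCE) $\mathbb E^{\mathsf A}[U|V]$. It is the $L^2$-orthogonal projection of $U$ onto the closure of the bounded affine functions of $V$.

The finite-dimensional formula $\mu_U+C_{UV}C_V^{-1}(V-\mu_V)$ has no direct meaning in general. It is replaced by
$$S_n:=\mu_U+C_{UV}(P_nC_VP_n)^\dagger(V-\mu_V)\quad\text{or}\quad R_\varepsilon:=\mu_U+C_{UV}(C_V+\varepsilon)^{-1}(V-\mu_V),\tag{1.1}$$
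where $P_n$ projects onto the first $n$ eigenvectors of $C_V$.

Theorem 4.13 of Klebanov, Sprungk and Sullivan (2020), cited below as KSS with the numbering of the arXiv version, states that $S_n\to\mathbb E^{\mathsf A}[U|V]$ in $L^2$ and almost surely. Their Theorem 5.11 deduces that the *conditional mean embedding* (CME) formula converges almost everywhere for characteristic kernels. Both pointwise statements are false. Their proofs rest on Lemma 4.11 and Theorem 4.12 of KSS, which treat uncorrelated Karhunen–Loève coefficients as martingale differences. The $L^2$ statements are unaffected, and so is the Gaussian case, in which the coefficients are independent.

Our first contribution is a sharp replacement for the almost sure statement. For any $L^2$-consistent affine scheme, we compute the worst-case mean square maximal error over all distributions with given second moments, and obtain a necessary and sufficient condition for almost sure convergence. Along a suitable schedule, which depends only on the law of $V$, both formulae in (1.1) converge almost surely for every $U$.

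Our second and principal contribution concerns the kernels used in practice. Counterexamples built from abstract orthonormal systems say nothing about a prescribed kernel. We show that, for the Gaussian kernel in every dimension, the CME formula is almost everywhere unbounded for a generic distribution, even with a binary response and a continuous regression function. In dimension at least two we find the optimal source condition that prevents this. For Matérn kernels and input distributions with a density, no source condition is needed.

Section 2 discusses earlier work and Section 3 fixes notation. Section 4 treats the general LCE, and also settles a question of KSS on dominated convergence. Section 5 contains the results on CMEs, and Section 6 a consequence for orthogonal polynomials. Section 7 lists what remains open. The proofs are in Section 8, with supporting constructions in Appendix A.

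## 2. Related Work

Section 4 builds on the theory of orthogonal series (Kashin and Saakyan, 1989). Paszkiewicz (2010) and Bednorz (2013) characterised the scalar sequences $(a_i)$ for which $\sum a_i\xi_i$ converges almost surely for every orthonormal system. Theorem 4.2 is a criterion of a different form, valid for vector coefficients and arbitrary schemes. Its duality argument is akin to the factorisation theorem of Pietsch (1967) and to the sharp Chebyshev inequalities of Marshall and Olkin (1960).

Comparing a summation method with dyadic partial sums goes back to Kolmogorov, Kaczmarz and Menshov, and in spectral form to Gaposhkin (1977). Corollary 4.3 transfers the Rademacher–Menshov theory to the LCE in this way. Theorem 4.4 adapts the subsequence theorem of Marcinkiewicz (1936).

In learning theory, pointwise control of kernel ridge regression and CMEs is usually obtained from uniform bounds, which require a smooth target. See Fischer and Steinwart (2020), Li et al. (2022) and, for the Gaussian kernel, Dommel and Lakshmanan (2025). We know of no earlier almost everywhere divergence theorem for the Gaussian kernel, nor of a convergence theorem for Matérn kernels that allows every square-integrable target and every density.

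Our counterexamples use the *flat limit*, in which smooth kernel regression becomes polynomial regression (Driscoll and Fornberg, 2002; Barthelmé et al., 2023). The logarithm in Lemma A.5 comes from a Cauchy kernel, as in the classical proofs of Menshov's divergence theorem.

The closest result to Section 6 is that of Denisov (2026), who showed that the pointwise asymptotics of orthogonal polynomials on the unit circle can fail in the Szegő class. This amounts to the failure of almost everywhere convergence for one particular expansion (Bessonov and Nicolau, 2026). Our example is on the real line and uses a different mechanism.

## 3. Preliminaries and Notation

Throughout, $\mathcal G$ and $\mathcal H$ are separable real Hilbert spaces, $U\in L^2(\mathbb P;\mathcal G)$ and $V\in L^2(\mathbb P;\mathcal H)$. The means are $\mu_U,\mu_V$ and the centred (cross-)covariance operators are $C_U,C_V,C_{UV}$. We write $(g\otimes h)h':=\langle h,h'\rangle g$.

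Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $C_V$, with orthonormal eigenvectors $h_i$. In Section 4 we assume that there are infinitely many, since otherwise all sums are finite. Put
$$\xi_i:=\lambda_i^{-1/2}\langle V-\mu_V,h_i\rangle,\qquad a_i:=\mathbb E[\xi_iU]=\lambda_i^{-1/2}C_{UV}h_i .$$
The $\xi_i$ are centred and orthonormal. The bounded affine functions of $V$ have the same $L^2$-closure as the finite sums $b_0+\sum b_i\xi_i$ with $b_i\in\mathcal G$. Hence, with $L:=\mathbb E^{\mathsf A}[U|V]$,
$$L=\mu_U+\sum_i a_i\xi_i,\qquad S_n=\mu_U+\sum_{i\le n}a_i\xi_i,\qquad R_\varepsilon=\mu_U+\sum_i\frac{\lambda_i}{\lambda_i+\varepsilon}\,a_i\xi_i .\tag{3.1}$$
Thus $S_n$ and $R_\varepsilon$ converge to $L$ in $L^2$. Summation by parts expresses $R_\varepsilon$ as a convex combination of the $S_n$, so
$$\sup_{\varepsilon>0}\|R_\varepsilon\|\le\sup_{n\ge0}\|S_n\|\quad\text{a.s.}\tag{3.2}$$

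A *second-order copy* of $(U,V)$ is a pair $(U',V')$, on any probability space, with the same means and (cross-)covariance operators. Every centred orthonormal sequence $(\xi_i')$ arises from such a copy. Indeed, take $V'=\mu_V+\sum\sqrt{\lambda_i}\,\xi_i'h_i$ and $U'=\mu_U+\sum a_i\xi_i'+W$, where $W$ is independent of $(\xi_i')$ and distributed as $U-L$.

## 4. Almost Sure Convergence of the LCE Formula

For $j\in\mathbb Z$ let $D_j:=\mu_U+\sum_{\lambda_i>2^{-j}}a_i\xi_i$. These dyadic truncations govern the regularised formula.

**Lemma 4.1.** With the notation of Section 3,
$$\sum_{j\in\mathbb Z}\mathbb E\sup_{2^{-j}\le\varepsilon\le2^{1-j}}\|R_\varepsilon-D_j\|^2\le6\sum_i\|a_i\|^2 .$$
In particular, almost surely, $R_\varepsilon$ converges as $\varepsilon\to0$ if and only if $D_j$ converges as $j\to\infty$.

### 4.1 The Exact Criterion

Let $B_n\colon\mathcal H\to\mathcal G$ be bounded operators and put
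$$\gamma_n(v):=\mu_U+B_n(v-\mu_V),\qquad A_n:=B_nC_V^{1/2}-\sum_i a_i\otimes h_i .$$
Then $\gamma_n(V)\to L$ in $L^2$ exactly when $\|A_n\|_{\rm HS}\to0$.

**Theorem 4.2 (Exact criterion).** Suppose that $\|A_n\|_{\rm HS}\to0$, and let
$$\rho_m:=\inf\{\operatorname{tr}Q\mid Q\ge A_n^*A_n\text{ for all }n\ge m\}\in[0,\infty].$$

(a) The supremum of $\mathbb E\sup_{n\ge m}\|\gamma_n(V')-\mathbb E^{\mathsf A}[U'|V']\|^2$ over all second-order copies equals $\rho_m$.

(b) If $\rho_m\to0$, then $\gamma_n(V')\to\mathbb E^{\mathsf A}[U'|V']$ a.s. for every second-order copy. Otherwise there is a copy for which $\gamma_n(V')$ diverges a.s.

This applies to $S_n$ directly, and to $R_\varepsilon$ through $D_j$. The criterion does not depend on the norms $\|a_i\|$ alone. For example, if the $a_i$ are mutually orthogonal, then the scheme $S_n$ has $\rho_m=\sum_{i>m}\|a_i\|^2$ and always converges.

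### 4.2 Sharp Source Conditions

Let $\kappa_i$ be the number of intervals $(2^{-j},2^{1-j}]$ that contain at least one of $\lambda_1,\dots,\lambda_i$. Then $\kappa_i\le\min\{i,\,2+\log_2(\lambda_1/\lambda_i)\}$.

**Corollary 4.3 (Source conditions).**

(a) If $\sum_i\|a_i\|^2\log^2i<\infty$, then $S_n\to L$ a.s.

(b) If $\sum_i\|a_i\|^2\log^2\kappa_i<\infty$, then $R_\varepsilon\to L$ a.s. as $\varepsilon\to0$. In particular, this holds if
$$\sum_i\|a_i\|^2\big(\log\log(e+1/\lambda_i)\big)^2<\infty.\tag{4.1}$$

(c) Fix any covariance operator $C_V$ of infinite rank and any positive non-decreasing $w(n)=o(\log^2n)$. If $\log^2$ is replaced by $w$ in (a) or (b), then there are $V$ with this covariance and a real $U$ that satisfy the weakened condition and for which the respective formula diverges a.s.

### 4.3 A Formula Without Hypotheses

**Theorem 4.4 (Universal schedule).** There are integers $j_1<j_2<\cdots$, depending only on the law of $V$, such that for every $\mathcal G$ and every $U\in L^2(\mathbb P;\mathcal G)$,
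$$D_{j_l}\to L\quad\text{and}\quad R_{2^{-j_l}}\to L\qquad\text{a.s.},$$
and $\mathbb E\sup_l\|D_{j_l}-\mu_U\|^2\le25\,\mathbb E\|L-\mu_U\|^2$. For neither formula in (1.1) can such a schedule be chosen from $C_V$ alone.

### 4.4 Dominated Convergence

Remark 4.6 of KSS asks whether $U_k\to U$ a.s., with a square-integrable majorant, implies $\mathbb E^{\mathsf A}[U_k|V]\to\mathbb E^{\mathsf A}[U|V]$ a.s. when $C_V$ has infinite rank. It does not.

**Proposition 4.5.** For every Gaussian $V$ with $C_V$ of infinite rank there are real $U_k$ with $\|U_k\|_{L^\infty}\to0$ and $\limsup_k\mathbb E^{\mathsf A}[U_k|V]=\infty$ a.s.

## 5. Application to Kernel Conditional Mean Embeddings

### 5.1 Setup and Notation

Let $\mathcal H$ be the reproducing kernel Hilbert space of a bounded continuous kernel $k$ on $\mathbb R^d$, and let $\varphi(x):=k(x,\cdot)$. Let $X$ have law $\mu$, let $V=\varphi(X)$, and put $f(x):=\mathbb E[U|X=x]$. For CMEs, $U=\psi(Y)$ is a feature embedding of a response $Y$. Then $R_\varepsilon=g_\varepsilon(X)$, where
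$$g_\varepsilon(x):=\mu_U+C_{UV}(C_V+\varepsilon)^{-1}(\varphi(x)-\mu_V).$$
We also write $g_\varepsilon=G_\varepsilon f$. By (3.1), $G_\varepsilon$ is a self-adjoint contraction of $L^2(\mu)$. For real $f$, Theorem 4.14 of KSS says that $G_\varepsilon f=b+u$ minimises
$$\|f-b-u\|_{L^2(\mu)}^2+\varepsilon\|u\|_{\mathcal H}^2,\qquad b\in\mathbb R,\ u\in\mathcal H.\tag{5.1}$$

If $k$ is characteristic, then $L=f(X)$ (KSS, Lemma 5.7 and the proof of Theorem 5.11). So $g_\varepsilon\to f$ $\mu$-a.e. under (4.1), and without any source condition along the schedule of Theorem 4.4. We now ask what happens for a fixed kernel when neither device is used.

### 5.2 Smooth Kernels

Call $k$ *smooth* if $k(x,y)=\int e^{i\zeta\cdot(x-y)}\Psi(\zeta)\,d\zeta$, where $\Psi\ge0$ is even, is not a.e. zero, and has finite moments of all orders. Gaussian kernels and inverse multiquadrics are smooth.

Let $K=[0,1]^d$. Let $\mathcal M$ be the set of pairs $(\mu,f)$, where $\mu$ is a probability measure on $K$ and $f\colon K\to[-1,1]$ is continuous. With weak convergence in $\mu$ and uniform convergence in $f$, this space is completely metrisable. Each pair describes $X\sim\mu$ and a response $U=Y\in\{\pm1\}$ with $\mathbb E[Y|X]=f(X)$. Call the pair *divergent* if
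$$\operatorname{supp}\mu=K\qquad\text{and}\qquad\limsup_{\varepsilon\to0}|g_\varepsilon(x)|=\infty\quad\text{for $\mu$-a.e. }x.$$

**Theorem 5.1 (CME with a smooth kernel).**

(a) For every $d\ge1$ and every smooth kernel, the divergent pairs form a residual subset of $\mathcal M$.

(b) Let $d\ge2$ and $k(x,y)=e^{-|x-y|^2/(2\sigma^2)}$. Let $\omega\colon(0,\infty)\to[1,\infty)$ be continuous and non-increasing, with $\omega(\lambda)=o\big((\log\log(1/\lambda))^2\big)$ as $\lambda\to0$. Then some divergent pair satisfies $\sum_ia_i^2\,\omega(\lambda_i)\le1$.

Part (b) shows that (4.1) is optimal for the Gaussian kernel.

A smooth kernel is characteristic on $K$, because measures on $K$ have analytic Fourier transforms. Moreover, any injective embedding $\psi(Y)$ of a binary response is a non-constant affine function of $Y$. A divergent pair therefore satisfies the hypotheses of Theorem 5.11 of KSS. Yet by (3.2) its truncated CME formula is a.s. unbounded.

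### 5.3 Kernels of Finite Smoothness

**Theorem 5.2 (CME with a Sobolev kernel).** Let $\mu$ be any probability measure on $\mathbb R^d$ and let $U\in L^2(\mathbb P;\mathcal G)$.

(a) Suppose that $\mathcal H=H^s(\mathbb R^d)$, with equivalent norms, for some $s>d/2$. This includes all Matérn kernels. Then $g_\varepsilon\to f$ as $\varepsilon\to0$, almost everywhere with respect to the absolutely continuous part of $\mu$.

(b) If $d=1$ and $k(x,y)=e^{-|x-y|}$, then $g_\varepsilon\to f$ $\mu$-a.e.

No upper bound, lower bound or regularity is required of the density in (a). Part (b) shows that smoothness of the kernel cannot be dropped from Theorem 5.1(a).

## 6. Application to Orthogonal Polynomials

Our construction also shows that the theorem of Carleson (1966) does not extend to general orthogonal polynomials on the line.

**Corollary 6.1.** Let $d=1$. For a residual set of $(\mu,f)\in\mathcal M$, the measure $\mu$ has support $[0,1]$, and the expansion of $f$ in the orthogonal polynomials of $\mu$ has unbounded partial sums $\mu$-a.e.

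## 7. Closing Remarks

Theorem 4.2 determines exactly when second moments guarantee almost sure convergence. For fixed kernels, three questions remain open:

1. Is (4.1) optimal for the Gaussian kernel when $d=1$? There we prove divergence, but not the sharp weight.
2. Can the Gaussian formula diverge when $\mu$ has a density?
3. Does Theorem 5.2(a) extend to the singular part of $\mu$, beyond the case in part (b)?

All our results concern the population formulae. We make no claim about estimators based on samples.

## 8. Proofs

**Proof of Lemma 4.1.** By Cauchy–Schwarz, the $j$th supremum is at most
$$2\|R_{2^{-j}}-D_j\|^2+2\int_{2^{-j}}^{2^{1-j}}\varepsilon\,\|\partial_\varepsilon R_\varepsilon\|^2\,d\varepsilon .$$
Take expectations using (3.1), and sum over $j$. With $t=2^j\lambda_i$, the first term involves $|t/(1+t)-\mathbf 1_{t>1}|^2\le\min(t,1/t)^2$, whose sum over $j$ is at most $8/3$. The second involves $\int_0^\infty\varepsilon\lambda_i^2(\lambda_i+\varepsilon)^{-4}d\varepsilon=1/6$. Finally, $2(8/3+1/6)<6$. ∎

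**Proof of Theorem 4.2.** The $A_n$ vanish on $\ker C_V$, so we regard them as operators on $\ell^2$, using the basis $(h_i)$. For a Hilbert–Schmidt operator $A$ and a centred orthonormal sequence $\xi$, write $A\xi:=\sum\xi_iAh_i$. Then $\mathbb E\|A\xi\|^2=\operatorname{tr}A^*A$. The error for a second-order copy is $A_n\xi$, and every such $\xi$ occurs.

For a countable family $\mathcal A$ of operators, let $\rho(\mathcal A)$ be the infimum of $\operatorname{tr}Q$ over all $Q$ with $Q\ge A^*A$ for every $A\in\mathcal A$. Then
$$\rho(\mathcal A)=\sup\big\{\rho(\{AP_N\mid A\in\mathcal A'\})\ \big|\ \mathcal A'\subseteq\mathcal A\text{ finite},\ N\in\mathbb N\big\}.\tag{8.1}$$
Indeed, "$\ge$" follows by compressing $Q$. For "$\le$", assume that the supremum is finite and take a weak operator limit point of optimal majorants along an exhausting sequence. It majorises every $A^*A$, and the trace is weakly lower semicontinuous on positive operators.

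(a) If $Q\ge A_n^*A_n$ is trace class, then $A_n=K_nQ^{1/2}$ with $\|K_n\|\le1$. Hence $\|A_n\xi\|\le\|Q^{1/2}\xi\|$ a.s., which gives the upper bound. For the lower bound, choose $\xi_1,\dots,\xi_N$ by Lemma A.2 and let the remaining $\xi_i$ be independent random signs. Jensen's inequality, conditionally on $\xi_1,\dots,\xi_N$, and (8.1) give the claim.

(b) If $\rho_m\to0$, then (a) implies a.s. convergence. Otherwise $\rho_m\ge c>0$ for all $m$. For every $N$,
$$\rho_m\le2N\sup_{n\ge m}\|A_n\|^2+2\rho\big(\{A_n(I-P_N)\mid n\ge m\}\big),$$
and the first term tends to zero as $m\to\infty$. By (8.1), we can partition $\mathbb N$ into consecutive finite blocks $I_l$ and choose finite sets $J_l\subset[l,\infty)$ such that
$$\rho(\{A_nP_{I_l}\mid n\in J_l\})\ge c/4 .$$
Here $P_{I_l}$ is the coordinate projection. Choose the blocks of $\xi$ independently, according to Lemma A.2. Then $\max_{n\in J_l}\|A_nP_{I_l}\xi\|^2\ge c/8$ with probability at least $1/2$.

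Given the $l$th block, the contribution of the other blocks is symmetric. So $\max_{n\in J_l}\|A_n\xi\|^2\ge c/8$ with probability at least $1/4$. Consequently $\limsup_n\|A_n\xi\|^2\ge c/8$ with probability at least $1/4$. This is a tail event, because $A_nP_N\xi\to0$ for each $N$, so it has probability one. The only possible limit of $A_n\xi$ is its $L^2$ limit $0$, and hence $A_n\xi$ diverges a.s. ∎

**Proof of Corollary 4.3.** For (a), apply Theorem A.1(a) to the terms $a_i\xi_i$. For (b), apply it to the blocks $\sum_{\kappa_i=l}a_i\xi_i$ and use Lemma 4.1.

For (c), take $c_l$ and $\phi_l$ from Theorem A.1(b), and an independent random sign $\tau$. Given indices $i_1<i_2<\cdots$, set $\xi_{i_l}=\tau\phi_l$ and $a_{i_l}=c_l$. For all other $i$, let the $\xi_i$ be further independent signs and let $a_i=0$. Put $V=\sum\sqrt{\lambda_i}\,\xi_ih_i$ and $U=\sum a_i\xi_i$. The choice $i_l=l$ makes $S_n$ diverge. A choice with $\kappa_{i_l}=l$ makes $D_j$ diverge, and hence $R_\varepsilon$. ∎

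**Proof of Theorem 4.4.** Work in $L^2(\mathbb P_V)$. Let $\Lambda_j$ project onto $\operatorname{span}\{\xi_i\mid\lambda_i>2^{-j}\}$, and let $\Lambda$ be the strong limit of the $\Lambda_j$. Choose alternately integers $j_l$ and increasing finite $\sigma$-algebras, with conditional expectations $E_l$, such that
$$\|(I-E_l)\Lambda_{j_l}\|\le2^{-l},\qquad\|E_l(\Lambda-\Lambda_{j_{l+1}})\|\le2^{-l}\qquad(l\ge1).$$
This is possible because $\Lambda_{j_l}$ and $E_l$ have finite rank. The same bounds hold on $L^2(\mathbb P_V;\mathcal G)$. For $F=L-\mu_U=\Lambda F$,
$$E_lF-\Lambda_{j_l}F=(E_l-I)\Lambda_{j_l}F+E_l(\Lambda_{j_{l+1}}-\Lambda_{j_l})F+E_l(\Lambda-\Lambda_{j_{l+1}})F .$$
The projections $\Lambda_{j_{l+1}}-\Lambda_{j_l}$ are mutually orthogonal, so
$$\Big(\sum_l\|E_lF-\Lambda_{j_l}F\|_{L^2}^2\Big)^{1/2}\le(1+2/\sqrt3)\|F\|_{L^2}\le3\|F\|_{L^2}.$$
Martingale convergence and Doob's inequality now give both assertions on $D_{j_l}=\mu_U+\Lambda_{j_l}F$. Lemma 4.1 gives the convergence of $R_{2^{-j_l}}$.

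Finally, given $C_V$ and any $n_1<n_2<\cdots$, the construction in the previous proof with $i_l=n_l$ makes $S_{n_l}$ diverge. Lemma 4.1 reduces any schedule $\varepsilon_l\downarrow0$ to this case. ∎

**Proof of Proposition 4.5.** The $\xi_i$ are independent standard normal variables. For $\theta\in\{\pm1\}^n$ put $Z_\theta=n^{-1/2}\sum_{i\le n}\theta_i\xi_i$ and $U_\theta=n^{-1/4}\operatorname{sgn}Z_\theta$. List the $U_\theta$ in order of increasing $n$. Then $\mathbb E^{\mathsf A}[U_\theta|V]=\sqrt{2/\pi}\,n^{-1/4}Z_\theta$. For fixed $n$, the maximum over $\theta$ is $\sqrt{2/\pi}\,n^{-3/4}\sum_{i\le n}|\xi_i|$, which tends to infinity a.s. ∎

**Proof of Theorem 5.1.** We use Baire's theorem. The key step replaces each atom of a finitely supported measure by a tiny copy of a configuration on which polynomial regression behaves badly. These configurations are the *patterns* of Definition A.3.

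*Step 1: the space.* The mean and covariance operators depend continuously in norm on $(\mu,f)\in\mathcal M$, since $\varphi$ is continuous and $K$ is compact. Hence so does $g_\varepsilon\in C(K)$, for each $\varepsilon$.

For (b), define the seminorm $\|f\|_{\omega,\mu}^2:=\sum a_i^2\omega(\lambda_i)$. Regarding $C_{VU}$ as a vector in $\mathcal H$, we have
$$\|f\|^2_{\omega,\mu}=\sup_{\tau>0}\big\langle C_{VU},\,\omega(C_V+\tau)(C_V+\tau)^{-1}C_{VU}\big\rangle ,$$
so this quantity is lower semicontinuous on $\mathcal M$. For fixed $v\in\mathcal H$, the quantity $\|v\|_{\omega,\mu}^2=\langle v,C_V\omega(C_V)v\rangle$ is continuous in $\mu$, because $\lambda\omega(\lambda)\to0$ as $\lambda\to0$.

Let $\mathcal D$ consist of the pairs with $\|f\|_\infty<1$ and with $\mu$ finitely supported in the interior of $K$. For (b), require also that $\|f\|_{\omega,\mu}<1$. We work in the closure $\overline{\mathcal D}$. In case (a) this is $\mathcal M$. In case (b) it is non-empty and all its elements satisfy $\|f\|_{\omega,\mu}\le1$.

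*Step 2: full support is generic.* For an open ball $B$ meeting $K$, the condition $\mu(B)>0$ is open. It is also dense: add a small atom in $B$ to a pair in $\mathcal D$ and renormalise. In case (b) the result stays in $\mathcal D$, because $f$ agrees on the enlarged finite support with some $v\in\mathcal H$. Now intersect over a countable base.

*Step 3: the open sets.* Let
$$O_m:=\Big\{(\mu,f)\in\overline{\mathcal D}\ \Big|\ \mu\big(\sup\nolimits_{\varepsilon<1/m}|g_\varepsilon|>m\big)>1-1/m\Big\}.$$
If $(\mu,f)\in O_m$, then for some finite $\mathcal E\subset(0,1/m)$ and some $m'>m$, the open set $\{\max_{\mathcal E}|g_\varepsilon|>m'\}$ already has measure greater than $1-1/m$. By Step 1 and the portmanteau theorem, $O_m$ is open. Every pair in $\bigcap_mO_m$ has $\limsup_{\varepsilon\to0}|g_\varepsilon|=\infty$ $\mu$-a.e. It remains to show that each $O_m$ is dense.

*Step 4: density in case (a).* Fix $m$ and $(\mu,f)\in\mathcal D$. Choose $v\in\mathcal H$ equal to $f$ on $\operatorname{supp}\mu$. Take an $(A,1/(2m))$-pattern from Lemma A.4, with $A$ large. Apply Lemma A.6 with $\delta=(A\Gamma)^{-2}$ to obtain $\mu^\delta$, $u$ and $\varepsilon_1,\dots,\varepsilon_n$. Put
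$$c:=(m+3)/A,\qquad f':=v+cu\quad\text{on }\operatorname{supp}\mu^\delta .$$
Extend $f'-f$ continuously to $K$ without increasing its supremum norm. As $A\to\infty$, we have $(\mu^\delta,f')\to(\mu,f)$, and eventually $(\mu^\delta,f')\in\mathcal D$.

Form $G_\varepsilon$ with the measure $\mu^\delta$. By (5.1), $\|G_{\varepsilon_l}v-v\|^2_{L^2(\mu^\delta)}\le\delta\|v\|_{\mathcal H}^2$. By Lemma A.6, the errors $e_l:=G_{\varepsilon_l}f'-v-cp_l$ therefore satisfy
$$\Big(\sum_l\|e_l\|_{L^2(\mu^\delta)}^2\Big)^{1/2}\le2c+\sqrt{n\delta}\,\|v\|_{\mathcal H}\longrightarrow0 .$$
For large $A$, we have $|v|\le1$ on $\operatorname{supp}\mu^\delta$, and $\max_l|e_l|<1$ outside a set of measure less than $1/(2m)$. Also $\max_l|cp_l|\ge m+3$ outside a set of measure at most $1/(2m)$. Since $\varepsilon_l\le\delta<1/m$, it follows that $(\mu^\delta,f')\in O_m$.

*Step 5: density in case (b).* Repeat Step 4 with the patterns of Lemma A.5, letting $n\to\infty$. We need only check that $\|f'\|_{\omega,\mu^\delta}<1$ eventually.

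Now $c=O(1/\log n)$, and Lemma A.6 gives $\|u\|_{\mathcal H}\le\exp(n^b)$ for some $b>0$ independent of $n$. Split the spectrum at $\tau=\exp(-4n^b)$. Using $|u|\le2$ on the support, and $\lambda\omega(\lambda)=O(\sqrt\lambda)$, we obtain
$$\|u\|^2_{\omega,\mu^\delta}\le4\omega(\tau)+O(\sqrt\tau)\,\|u\|_{\mathcal H}^2=o(\log^2n).$$
Hence $\|cu\|_{\omega,\mu^\delta}\to0$, while $\|v\|_{\omega,\mu^\delta}\to\|f\|_{\omega,\mu}<1$ by Step 1. ∎

**Proof of Theorem 5.2.** (a) The idea is to compare $g_\varepsilon$ with a local polynomial fit at scale $\varepsilon^{1/(2s)}$. For $j\ge0$ put
$$\varepsilon_j=2^{-j},\quad r_j=\varepsilon_j^{1/(2s)},\quad B_j=C_{UV}(C_V+\varepsilon_j)^{-1},\quad\beta_j=r_j^s\|B_j\|_{\rm HS},$$
and write $g_j:=g_{\varepsilon_j}$. Then
$$\sum_j\beta_j^2=\sum_i\|a_i\|^2\sum_j\frac{\lambda_i\varepsilon_j}{(\lambda_i+\varepsilon_j)^2}<\infty .$$
Up to an additive constant, $g_j$ equals $u_j:=B_j\varphi(\cdot)$. For $v\in\mathcal H$ we have $\int(f-g_j)v\,d\mu=(C_{UV}-B_jC_V)v=\varepsilon_jB_jv$. Summing over an orthonormal basis of $\mathcal G$ gives
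$$\|u_j\|_{H^s(\mathbb R^d;\mathcal G)}\le Cr_j^{-s}\beta_j,\qquad\|(f-g_j)\mu\|_{H^{-s}(\mathbb R^d;\mathcal G)}\le Cr_j^{s}\beta_j .\tag{8.2}$$

*Local moments.* Let $B$ be the open unit ball and $q=\lfloor s\rfloor$. Fix a non-zero $\chi\in C_c^\infty(B)$ with $\chi\ge0$. Let $\mu_{x,j}$ be $r_j^{-d}$ times the image of $\mu$ under $y\mapsto(y-x)/r_j$. For $|\alpha|\le q$ set
$$m_{j,\alpha}(x):=\int(f-g_j)(x+r_jz)\,z^\alpha\chi(z)\,\mu_{x,j}(dz).$$
This is a convolution of $(f-g_j)\mu$, and its Fourier multiplier is bounded by $C(1+r_j|\zeta|)^{-s}\le Cr_j^{-s}(1+|\zeta|)^{-s}$. By (8.2), $\|m_{j,\alpha}\|_{L^2(dx)}\le C\beta_j$.

*Local polynomial approximation.* Let $\Theta$ be the orthogonal projection in $H^s(B)$ onto the polynomials of degree at most $q$. Then
$$\|(I-\Theta)e^{i\zeta\cdot z}\|_{H^s(B)}\le C|\zeta|^s .$$
For $|\zeta|\le1$ this follows from Taylor's theorem, and for $|\zeta|\ge1$ from the size of the norm of $e^{i\zeta\cdot z}$ itself. Put $p_{x,j}:=\Theta[g_j(x+r_j\,\cdot)]$, componentwise. Plancherel's theorem in $x$, the Sobolev embedding in $z$ and (8.2) give
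$$\int e_j(x)^2dx\le C\beta_j^2,\qquad\text{where }e_j(x):=\sup_{z\in B}\|g_j(x+r_jz)-p_{x,j}(z)\| .$$

*Conclusion.* Since $\sum\beta_j^2<\infty$, we have $m_{j,\alpha}(x)\to0$ and $e_j(x)\to0$ for Lebesgue-a.e. $x$. Let $w$ be the density of the absolutely continuous part of $\mu$. For Lebesgue-a.e. $x$ with $w(x)>0$, the Lebesgue differentiation theorem gives
$$\mu_{x,j}\to w(x)\,dz\ \text{ in total variation on }B,\qquad\int_B\|f(x+r_jz)-f(x)\|\,\mu_{x,j}(dz)\to0 .$$
At a point with all these properties,
$$\int\big(p_{x,j}(z)-f(x)\big)z^\alpha\chi(z)\,\mu_{x,j}(dz)\to0\qquad(|\alpha|\le q).$$
The Gram matrix $\big(\int z^{\alpha+\alpha'}\chi\,d\mu_{x,j}\big)_{\alpha,\alpha'}$ tends to a positive definite limit. Hence all coefficients of $p_{x,j}-f(x)$ tend to zero, and $g_j(x)\to f(x)$. Lemma 4.1 extends this to $\varepsilon\to0$, outside a $\mu$-null set.

(b) Here $\|u\|_{\mathcal H}^2=\frac12\int(u^2+u'^2)$, and $\mathcal H$ is dense in $L^2(\mu)$. If $f\ge0$, then replacing $b+u$ by $|b|+(|b+u|-|b|)$ does not increase (5.1). So $G_\varepsilon$ preserves positivity. It is self-adjoint and fixes constants, hence it contracts $L^1(\mu)$ and $L^\infty(\mu)$.

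For $\varepsilon>\eta$ and $t=1-\eta/\varepsilon$, (3.1) gives
$$G_\varepsilon=(1-t)\sum_{n\ge0}t^nG_\eta^{\,n+1}.$$
Such Abel means are averages of Cesàro means. The dominated ergodic theorem (Krengel, 1985, Section 1.6) bounds the maximal Cesàro mean of a positive $L^1$–$L^\infty$ contraction on $L^2$ by an absolute constant. By positivity, $\|G_\varepsilon f\|_{\mathcal G}\le G_\varepsilon\|f\|_{\mathcal G}$. Letting $\eta\to0$ therefore yields
$$\big\|\sup\nolimits_\varepsilon\|G_\varepsilon f\|_{\mathcal G}\big\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu;\mathcal G)} .$$
Convergence is clear for the dense set of finite sums $b_0+\sum b_i\xi_i$. The maximal inequality extends it to all $f$. ∎

**Proof of Corollary 6.1.** Let $\Pi^\mu_n$ be the $L^2(\mu)$-projection onto polynomials of degree at most $n$. Let $O_m'$ consist of the pairs for which
$$\mu\big(\max\nolimits_{n\le n_0}|\Pi_n^\mu f|>m\big)>1-1/m\quad\text{for some }n_0<\#\operatorname{supp}\mu .$$
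The relevant Gram matrices are invertible and depend continuously on $\mu$, so $O'_m$ is open, as in Step 3.

For density, let $(\mu,f)\in\mathcal D$ have $N$ atoms. Take a pattern from Lemma A.4 with $\theta=1/(2m)$, and set $f'(z+\delta t)=f(z)+cF(t)$ on $\operatorname{supp}\mu^\delta$, with $c=(m+3)/A$. Extend $f'$ as in Step 4.

Let $q<\#\operatorname{supp}\nu$. Let $H_{z,i}$, for atoms $z$ and $0\le i\le q$, be the Hermite interpolation basis of the polynomials of degree less than $N(q+1)$. As $\delta\to0$,
$$i!\,\delta^{-i}H_{z,i}(z'+\delta t)\to\mathbf 1_{z=z'}\,t^i .$$
These limits are linearly independent, so $\Pi^{\mu^\delta}_{N(q+1)-1}f'\to f(z)+c\,\Pi_qF(t)$. Thus $(\mu^\delta,f')\in O_m'$ for large $A$ and small $\delta$. Step 2 and Baire's theorem finish the proof. ∎

## A. Technical Results

The following theorem is classical (Kashin and Saakyan, 1989). For the vector-valued form of (a), see Mikhailets and Murach (2011).

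**Theorem A.1 (Rademacher, Menshov).**

(a) If $Z_l\in L^2(\mathbb P;\mathcal G)$ are orthogonal and $\sum\|Z_l\|_{L^2}^2\log^2l<\infty$, then $\sum Z_l$ converges a.s.

(b) For every positive non-decreasing $w(l)=o(\log^2l)$ there are an orthonormal system $(\phi_l)$ on $[0,1]$ and reals $c_l$ such that $\sum c_l^2w(l)<\infty$ and $\sum c_l\phi_l$ diverges a.e.

**Lemma A.2.** Let $\mathcal A$ be a finite family of linear maps $\mathbb R^N\to\mathcal G$, and let $\rho=\min\{\operatorname{tr}Q\mid Q\ge A^*A\text{ for all }A\in\mathcal A\}$. There is a symmetric random vector $\xi$ with identity covariance such that
$$\mathbb E\max_A\|A\xi\|^2\ge\rho,\qquad\mathbb P\big(\max_A\|A\xi\|^2\ge\rho/2\big)\ge1/2 .$$

**Proof.** We may assume that $\rho>0$. The semidefinite program is strictly feasible, so its dual attains the same value (Vandenberghe and Boyd, 1996). That is, there are matrices $X_A\ge0$ with $\sum X_A=I$ and $\sum\operatorname{tr}(A^*AX_A)=\rho$.

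Splitting these into rank-one terms gives vectors $v_1,\dots,v_J$ with $\sum v_j\otimes v_j=I$. The numbers $q_j:=\max_A\|Av_j\|^2$ have sum $q\ge\rho$. Put $p_j=3q_j/(4q)+1/(4J)$, and let $\xi=\pm v_j/\sqrt{p_j}$ with probability $p_j/2$ each. The maximum then equals $q_j/p_j$ and has mean $q$. If $q_j/p_j<q/2$, then $p_j<2/(5J)$, so these outcomes have total probability less than $2/5$. ∎

Given weights $\mathbf w\in\mathbb N^d$, let $\mathcal P_q$ be the span of the monomials $t^\alpha$ with $\mathbf w\cdot\alpha\le q$. Given a finitely supported probability measure $\nu$ on $\mathbb R^d$, let $\Pi_q$ be the $L^2(\nu)$-projection onto $\mathcal P_q$.

**Definition A.3.** An *$(A,\theta)$-pattern of length $n$* consists of $\mathbf w$, $\nu$, integers $0\le q_1<\dots<q_n$ and polynomials $p_l\in\mathcal P_{q_l}$ such that, with $F:=p_n$,
$$|F|\le1\text{ on }\operatorname{supp}\nu,\qquad\sum_l\|\Pi_{q_l}F-p_l\|_{L^2(\nu)}^2\le1,\qquad\nu\big(\max_l|p_l|\ge A\big)\ge1-\theta .$$

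A pattern in $\mathbb R^d$ is also one in any higher dimension, with weight $1$ for the additional coordinates.

**Lemma A.4 (Patterns on the line).** For all $A>0$ and $\theta\in(0,1)$ there is an $(A,\theta)$-pattern in $\mathbb R$ with $\mathbf w=1$, $n=\#\operatorname{supp}\nu$, $q_l=l-1$ and $p_l=\Pi_{q_l}F$.

**Proof.** Distinct nodes $t_i$ and non-zero reals $v_i$, for $0\le i<N$, define a complete flag in $\mathbb R^N$:
$$W_q=\{(v_ip(t_i))_i\mid\deg p\le q\},\qquad0\le q<N.$$
Call an ordered orthonormal basis *attainable* if its flag is a limit of flags of this kind.

*Splitting a vector.* Let $(\phi_0,\dots,\phi_{N-1})$ be attainable, and let $e$ be a new coordinate vector. We claim that replacing any $\phi_j$ by the two consecutive vectors $(\phi_j+e)/\sqrt2$ and $(\phi_j-e)/\sqrt2$ gives an attainable basis of $\mathbb R^{N+1}$.

By approximation we may assume that $\phi_r=(v_i\pi_r(t_i))_i$, where $\pi_r$ is a polynomial of degree $r$. Add the node $t_N=R$ with $v_N=1/\pi_j(R)$, and let $R\to\infty$. The vectors produced by the following polynomials then have these limits:

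- $\pi_r$ gives $\phi_r$, for $r<j$;
- $\pi_j$ gives $\phi_j+e$;
- $(1-t/R)\pi_r$ gives $\phi_r$, for all $r<N$.

Thus $W_q$ has its old limit for $q<j$. It tends to $\operatorname{span}(\phi_0,\dots,\phi_{j-1},\phi_j+e)$ for $q=j$, and to $\operatorname{span}(\phi_0,\dots,\phi_{q-1},e)$ for $q>j$. This proves the claim.

*A flag with a large maximal function.* Start from the basis $(e_0)$ of $\mathbb R$. In each of $J$ rounds, split every vector present at the start of the round. In round $r$ there are $2^{r-1}$ such vectors $\phi$, each with $\langle\phi,e_0\rangle=2^{-(r-1)/2}$.

Suppose that splitting $\phi$ creates the coordinate $e_i$. The projection $P$ onto the member of the flag that ends with $(\phi+e_i)/\sqrt2$ satisfies $\langle Pe_0,e_i\rangle^2=2^{-r-1}$. Later splittings keep this subspace in the flag, up to adjoining new coordinate axes, so this matrix entry persists. The squared entries from each round sum to $1/4$. Hence there are actual nodes $t_i$ and values $v_i$ for which
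$$b_i:=\max_q|\langle P_{W_q}e_0,e_i\rangle|>0\quad(i\ne0),\qquad b^2:=\sum_{i\ne0}b_i^2\ge J/5 .$$

*Choosing the masses.* Set $m_0=\theta$ and $m_i=(1-\theta)b_i^2/b^2$ for $i\ne0$. Let $Q(t)=\prod_i(t-t_i)$. For small $\eta>0$, let $\nu$ give mass $m_i/2$ to each of the points
$$t_i+\sigma\eta\,\frac{v_i}{\sqrt{m_i}\,Q'(t_i)},\qquad\sigma=\pm1 .$$
Regard $L^2(\nu)$ as a fixed space of functions of $(i,\sigma)$. The map $(\iota y)(i,\sigma):=\sigma y_i/\sqrt{m_i}$ is an isometry from $\mathbb R^N$ onto the functions that are odd in $\sigma$.

As $\eta\to0$, the polynomials of degree less than $N$ converge to the space of even functions, and $\eta^{-1}Qp\to\iota\big((v_ip(t_i))_i\big)$. So $\mathcal P_{N+q}$ converges to the orthogonal sum of the even functions and $\iota W_q$. Take $F=\sqrt\theta\,\iota e_0=\sigma\mathbf 1_{i=0}$. At every point with $i\ne0$,
$$\max_{0\le q<N}|\Pi_{N+q}F|\longrightarrow\sqrt\theta\,b_i/\sqrt{m_i}\ge\sqrt{\theta J/5}.$$
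These points have total mass $1-\theta$. Choose $J$ large and then $\eta$ small. ∎

Call a quantity depending on $n$ *moderate* if its absolute value is at most $\exp(n^{O(1)})$.

**Lemma A.5 (Patterns in the plane).** For every $\theta\in(0,1)$ there is $c_\theta>0$ such that, for all large $n$, there is a $(c_\theta\log n,\theta)$-pattern of length $n$ in $\mathbb R^2$. It has $q_n<2n^2$ and $\operatorname{supp}\nu\subseteq[-n^2,n^2]^2$, and the coefficients of the $p_l$ are moderate.

**Proof.** *Large partial Lagrange sums.* Let $T_n$ be the Chebyshev polynomial. Its zeros are $x_j=\cos\vartheta_j$, where $\vartheta_j=(2j-1)\pi/(2n)$. Let $E$ be the set of zeros of $T_{2n}=2T_n^2-1$, so that $|T_n|=2^{-1/2}$ on $E$. By Gauss–Chebyshev quadrature, a polynomial of degree less than $2n$ has the same average over $E$ as over $\{x_1,\dots,x_n\}$.

Let $L_l$ be the polynomial of degree less than $n$ that equals $T_{n-1}$ at $x_1,\dots,x_l$ and vanishes at the other $x_j$. Then $L_n=T_{n-1}$, and Lagrange's formula gives
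$$L_l(x)=\frac{T_n(x)}n\sum_{j\le l}\frac{\sin^2\vartheta_j}{x-x_j}.$$
Let $x=\cos\vartheta\in E$ with $\vartheta\in[\theta,\pi-\theta]$, and let $l$ be the number of $\vartheta_j<\vartheta$. All terms in the sum have the same sign, and $0<x_{l+1-i}-x\le i\pi/n$. Keeping only the terms with $i\le\theta n/(2\pi)$ gives
$$|L_l(x)|\ge\frac{\sin^2(\theta/2)}{\sqrt2\,\pi}\log\frac{\theta n}{2\pi}.\tag{A.1}$$
Such $x$ make up a proportion $1-2\theta/\pi+O(1/n)$ of $E$.

*The pattern.* We now realise the $L_l$ as approximate polynomial projections. Use coordinates $(x,y)$ with weights $\mathbf w=(2n,1)$. For $1\le j\le n$ put
$$I_j=\{i\in\mathbb Z\mid|i|\le(n+1)(j-1)\},\qquad N_j(x)=\prod_{i=j+1}^n(x-x_i),\qquad Q_j(y)=\prod_{i\in I_j}(y-i).$$
The product $N_jQ_j$ is odd in $y$ and vanishes on $Z:=\bigcup_i\{x_i\}\times I_i$. Its weighted degree is
$$q_j:=2n(n-j)+\#I_j=2n(n-1)+2j-1<2n^2 .$$
For $\eta\in(0,1/2]$, let $\nu$ spread mass $1-1/n$ uniformly over $E\times\{\pm\eta\}$ and mass $1/n$ uniformly over $Z$.

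Since $L_l$ vanishes at $x_{l+1},\dots,x_n$, we can write $L_l=\sum_{j\le l}c_{lj}N_j$. The $c_{lj}$ are divided differences at nodes with spacing at least $n^{-2}$, so they are moderate. Define
$$p_l(x,y):=\sum_{j\le l}c_{lj}N_j(x)\frac{Q_j(y)}{Q_j(\eta)}\in\mathcal P_{q_l}.$$
Then $p_l=0$ on $Z$ and $p_l(x,\pm\eta)=\pm L_l(x)$. Thus $|F|\le1$ on $\operatorname{supp}\nu$, and (A.1) gives the third property of a pattern.

*Approximate orthogonality.* Let $p\in\mathcal P_{q_l}$. Its degree in $x$ is less than $n$, so $p=\sum_{j=1}^nN_j(x)r_j(y)$ with $\deg r_j\le q_l-2n(n-j)$. For $j>l$ this bound is less than $\#I_j$. Moreover,
$$p(x_j,y)=\sum_{i\ge j}N_i(x_j)\,r_i(y),\qquad|N_i(x_j)|\le2^n,\qquad|N_j(x_j)|\ge n^{-2n}.$$
Since $I_j\subseteq I_i$ for $i\ge j$, downward induction on $j$ bounds $r_j$ on $I_j$ by a moderate multiple of $\max_Z|p|$. Lagrange interpolation on $I_j$ gives a bound of the same kind for the coefficients of $r_j$, for all $j>l$. Also $\max_Z|p|\le\sqrt{n\,\#Z}\,\|p\|_{L^2(\nu)}$.

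By quadrature,
$$\langle F-p_l,p\rangle_{L^2(\nu)}=\frac{1-1/n}{n}\sum_{j>l}T_{n-1}(x_j)\,\frac{p(x_j,\eta)-p(x_j,-\eta)}2 .$$
Only the $r_i$ with $i>l$ occur on the right. So its modulus is at most $\Gamma_0\eta\|p\|_{L^2(\nu)}$, where $\Gamma_0\ge1$ is moderate and independent of $\eta$. Hence $\|\Pi_{q_l}F-p_l\|_{L^2(\nu)}\le\Gamma_0\eta$. Choosing $\eta=1/(n\Gamma_0)$ gives the second property of a pattern. Finally, $|Q_j(\eta)|\ge3\eta/4$, so the coefficients of $p_l$ are moderate. ∎

Given a finitely supported $\mu$ and a pattern, let $\mu^\delta$ be the law of $z+\delta^{\mathbf w}t$ for $(z,t)\sim\mu\otimes\nu$, where $\delta^{\mathbf w}t:=(\delta^{w_1}t_1,\dots,\delta^{w_d}t_d)$. For small $\delta$ the map $(z,t)\mapsto z+\delta^{\mathbf w}t$ is injective on the support. We then regard functions of $t$ as elements of $L^2(\mu^\delta)$.

**Lemma A.6 (Flat limit).** Let $k$ be smooth, and fix a finitely supported $\mu$ and a pattern of length $n$. There is $\Gamma\ge n$ such that the following holds for $0<\delta<1/\Gamma$. The above map is injective, $|\delta^{\mathbf w}t|\le\Gamma\delta$ on $\operatorname{supp}\nu$, and some $u\in\mathcal H$ satisfies
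$$\|u\|_{\mathcal H}\le\Gamma\delta^{-q_n},\qquad|u|\le2\text{ on }\operatorname{supp}\mu^\delta,\qquad\Big(\sum_l\|G_{\varepsilon_l}u-p_l\|^2_{L^2(\mu^\delta)}\Big)^{1/2}\le1+\Gamma\sqrt\delta .$$
Here $\varepsilon_l:=\delta^{2q_l+1}$, and $G_\varepsilon$ is formed with $\mu^\delta$. For the Gaussian kernel, fixed $\mu$ and the patterns of Lemma A.5, $\Gamma$ may be taken to be moderate.

**Proof.** We enlarge $\Gamma$ a bounded number of times, each time to a bounded product of the constants already introduced. For $v\in\mathcal H$ we have $\|\partial^\alpha v\|_\infty\le(\int\zeta^{2\alpha}\Psi)^{1/2}\|v\|_{\mathcal H}$. Taylor's theorem therefore gives, for $q\le q_n$, $z\in\operatorname{supp}\mu$ and $t\in\operatorname{supp}\nu$,
$$\Big|v(z+\delta^{\mathbf w}t)-\sum_{\mathbf w\cdot\alpha\le q}\frac{\partial^\alpha v(z)}{\alpha!}\,\delta^{\mathbf w\cdot\alpha}t^\alpha\Big|\le\Gamma\delta^{q+1}\|v\|_{\mathcal H}.\tag{A.2}$$

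The functionals $v\mapsto\partial^\alpha v(z)$ are linearly independent. Indeed, a vanishing combination would give an exponential polynomial that vanishes on a set of positive measure. So the Taylor coefficients of order at most $q_n$ at the atoms of $\mu$ can be prescribed arbitrarily, with $\|v\|_{\mathcal H}$ at most $\Gamma$ times their maximum. For each $l$, choose $u_l\in\mathcal H$ so that the sum in (A.2), with $q=q_l$, equals $p_l(t)$ for every $z$. Then
$$\|u_l\|_{\mathcal H}\le\Gamma\delta^{-q_l},\qquad|u_l-p_l|\le\Gamma\delta\ \text{ on }\operatorname{supp}\mu^\delta .$$

Take $u=u_n$. Fix $l$, and write $G=G_{\varepsilon_l}$ and $r=F-\Pi_{q_l}F$. Unmarked norms and inner products are those of $L^2(\mu^\delta)$. We have
$$Gu-p_l=G(u-F)+G(\Pi_{q_l}F-p_l)+(Gp_l-p_l)+Gr .$$
Since $G$ is a contraction, the first two terms have norms at most $\Gamma\delta$ and $\|\Pi_{q_l}F-p_l\|$. For the third, using $u_l$ as a competitor in (5.1) gives
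$$\|Gp_l-p_l\|^2\le\|u_l-p_l\|^2+\varepsilon_l\|u_l\|_{\mathcal H}^2\le2\Gamma^2\delta .$$
For the fourth, write $Gr=b+v$. We have $\|r\|\le1$, and $r\perp\mathcal P_{q_l}$ in $L^2(\nu)$. The normal equations for (5.1), together with (A.2), give
$$\|Gr\|^2+\varepsilon_l\|v\|_{\mathcal H}^2=\langle r,b+v\rangle\le\Gamma\delta^{q_l+1}\|v\|_{\mathcal H}\le\varepsilon_l\|v\|_{\mathcal H}^2+\Gamma^2\delta .$$
Summing in $\ell^2$ over $l$ proves the required estimate.

Now let $k$ be Gaussian and $q=q_n<2n^2$. The moments of $\Psi$ of order at most $2q+2$ are $\exp(O(q\log q))$, so the constant in (A.2) is moderate. It remains to bound the interpolation constant.

Put $\Phi(x)=e^{-|x|^2/(2\sigma^2)}$. Then $\|x^\alpha\Phi\|_{\mathcal H}=\sigma^{|\alpha|}\sqrt{\alpha!}$ (Steinwart and Christmann, 2008, Section 4.4). For each atom $z$, fix a polynomial $\ell_z$ equal to $1$ at $z$ and to $0$ at the other atoms. To realise Taylor polynomials $\pi_z$ of order $q$, take
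$$v=\Phi\sum_z\ell_z^{\,q+1}\tilde\pi_z,$$
where $\tilde\pi_z$ is the Taylor polynomial of order $q$ at $z$ of $\pi_z/(\Phi\ell_z^{\,q+1})$. Suppose that the prescribed coefficients are bounded by $1$. Cauchy's estimates on fixed polydiscs show that $v/\Phi$ is a polynomial of degree $O(q)$ with coefficients $e^{O(q)}$. Hence $\|v\|_{\mathcal H}\le\exp(O(q\log q))$, which is moderate. ∎

## References

- S. Barthelmé, P.-O. Amblard, N. Tremblay and K. Usevich. Gaussian process regression in the flat limit. *Ann. Statist.* 51, 2023. arXiv:2201.01074.
- W. Bednorz. The complete characterization of a.s. convergence of orthogonal series. *Ann. Probab.* 41:1055–1071, 2013.
- R. Bessonov and A. Nicolau. From local to global asymptotic behaviour of orthogonal polynomials. arXiv:2606.04640, 2026.
- L. Carleson. On convergence and growth of partial sums of Fourier series. *Acta Math.* 116:135–157, 1966.
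- S. A. Denisov. Pointwise behavior of SU(1,1) nonlinear Fourier transform. arXiv:2605.25108, 2026.
- P. Dommel and R. Lakshmanan. Uniform convergence for Gaussian kernel ridge regression. arXiv:2508.11274, 2025.
- T. A. Driscoll and B. Fornberg. Interpolation in the limit of increasingly flat radial basis functions. *Comput. Math. Appl.* 43:413–422, 2002.
- S. Fischer and I. Steinwart. Sobolev norm learning rates for regularized least-squares algorithms. *J. Mach. Learn. Res.* 21, 2020.
- V. F. Gaposhkin. Criteria for the strong law of large numbers for some classes of second-order stationary processes and homogeneous random fields. *Theory Probab. Appl.* 22, 1977.
- B. S. Kashin and A. A. Saakyan. *Orthogonal Series.* American Mathematical Society, 1989.
- I. Klebanov, B. Sprungk and T. J. Sullivan. The linear conditional expectation in Hilbert space. arXiv:2008.12070, 2020.
- U. Krengel. *Ergodic Theorems.* De Gruyter, 1985.
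- Z. Li, D. Meunier, M. Mollenhauer and A. Gretton. Optimal rates for regularized conditional mean embedding learning. *Adv. Neural Inf. Process. Syst.* 35, 2022.
- J. Marcinkiewicz. Sur la convergence des séries orthogonales. *Studia Math.* 6:39–45, 1936.
- A. W. Marshall and I. Olkin. Multivariate Chebyshev inequalities. *Ann. Math. Statist.* 31:1001–1014, 1960.
- V. A. Mikhailets and A. A. Murach. General forms of the Menshov–Rademacher, Orlicz, and Tandori theorems on orthogonal series. *Methods Funct. Anal. Topology* 17:330–340, 2011.
- A. Paszkiewicz. A complete characterization of coefficients of a.e. convergent orthogonal series and majorizing measures. *Invent. Math.* 180:55–110, 2010.
- A. Pietsch. Absolut $p$-summierende Abbildungen in normierten Räumen. *Studia Math.* 28:333–353, 1967.
- I. Steinwart and A. Christmann. *Support Vector Machines.* Springer, 2008.
- L. Vandenberghe and S. Boyd. Semidefinite programming. *SIAM Rev.* 38:49–95, 1996.
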